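\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\Folner}{F\o{}lner}

\title{\textbf{A fixed point proof of \Erdos{}'s $B+B+t$ conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kra, Moreira, Richter and Robertson proved that every set of natural numbers
with positive upper Banach density has a translate containing all sums of two
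distinct elements of some infinite set. We give a short proof of both forms of
their theorem. It needs nothing from ergodic theory beyond the existence of
ergodic measures and the mean ergodic theorem.
\end{abstract}

\section{Introduction}

Hindman's theorem~\cite{Hindman} says that in any finite coloring of
$\N=\{1,2,\dots\}$, some color class contains all finite sums of distinct
elements of an infinite set. The odd numbers show that positive density does
not guarantee even the sums of two elements,
\[
B\oplus B=\{b+b' : b,b'\in B,\ b\ne b'\}.
\]
\Erdos{} predicted that a translation removes this obstruction.

\begin{conjecture}[\Erdos{}~\cite{Erdos75,Erdos80}]\label{conj}
If $A\subset\N$ has positive density, then $B\oplus B\subset A-t$ for some
infinite $B\subset A$ and some $t\in\N$.
\end{conjecture}

The weaker statement that $A$ contains a sum $B+C$ of two infinite sets was
proved by Moreira, Richter and Robertson~\cite{MRR}, after partial results
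in~\cite{DGJLLM}, and was reproved in~\cite{Host,KMRR-sumsets,KMRR-short}.
Conjecture~\ref{conj} itself was settled by Kra, Moreira, Richter and
Robertson~\cite{KMRR}. They later treated sums of any bounded number of
terms~\cite{KMRR-FS}, and extensions to other groups appear in~\cite{CM,AJS}.
Martin-Pizarro and Palac\'in~\cite{MP} have recently approached these problems
through model theory, using coheir independent tuples in definable relations of
positive density.\footnote{I have seen only fragments of the abstract and
introduction of~\cite{MP}. The comparisons made here do not cover its proofs,
with which there may be some overlap.}

The purpose of this note is to give a simpler proof of the main theorem
of~\cite{KMRR}. Nonempty finite sets $\Phi_N\subset\N$ form a
\emph{\Folner{} sequence} if $|\Phi_N\cap(\Phi_N+t)|/|\Phi_N|\to1$ for each
$t\in\N$. We say that $A$ has \emph{positive upper Banach density} if
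$|A\cap\Phi_N|/|\Phi_N|$ has a positive limit along some such sequence.

\begin{theorem}[{\cite[Theorem~1.2]{KMRR}}]\label{thm:main}
Let $A\subset\N$ have positive upper Banach density.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item\label{main:i}
For some infinite $B\subset A$ and some $t\in\N$ we have
$B\oplus B\subset A-t$.
\item\label{main:ii}
For some infinite $B\subset\N$ and some $t\in\N$ we have
$B\cup(B\oplus B)\subset A-t$.
\end{enumerate}
\end{theorem}

We deduce this from a fixed point theorem for set-valued maps. A \emph{system}
$(X,\mu,T)$ consists of a compact metric space $X$, a homeomorphism $T$ of $X$,
and a $T$-invariant Borel probability measure $\mu$. It is \emph{ergodic} if
every invariant Borel set has measure $0$ or $1$. The \emph{sections} of a set
$G\subset X\times X$ are the sets $G_x=\{y\in X:(x,y)\in G\}$.

\begin{theorem}\label{thm:fixed}
Let $(X,\mu,T)$ be an ergodic system, and let $G\subset X\times X$ be a Borel
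set such that, for every $x\in X$, the section $G_x$ is closed and
$G_{Tx}=T^{-1}G_x$. Then
\[
\mu\big(\{x\in X: x\in G_x\cup G_{Tx}\}\big)\ \ge\ \tfrac12(\mu\times\mu)(G).
\]
\end{theorem}

Apart from basic measure theory and the Krein--Milman theorem, we use two
textbook facts. First, the invariant probability measures of a homeomorphism of
a compact metric space form a weak* compact convex set whose extreme points are
the ergodic measures~\cite[Theorem~6.10]{Walters}. Second, in an ergodic system
all Borel sets $P,Q$ satisfy
\begin{equation}\label{eq:ergodic}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\mu(P\cap T^nQ)=\mu(P)\mu(Q),
\end{equation}
which is the weak form of the mean ergodic
theorem~\cite[Corollary~1.14.2]{Walters}.

By comparison, the proof in~\cite{KMRR} uses the Kronecker factor, an extension
on which the map to that factor is continuous, a disintegration over it, a
continuous ergodic decomposition of $\mu\times\mu$, and a theorem on generic
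pairs with a prescribed first coordinate. The proof in~\cite{KMRR-FS} rests on
Host--Kra structure theory. Even the short proof of the $B+C$ statement
in~\cite{KMRR-short} uses a topological model with continuous eigenfunctions
and the splitting into compact and weak mixing functions. None of these tools
is needed here. The argument is specific to sums of two terms and does not
recover the longer sums of~\cite{KMRR-FS}.

Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:fixed}, and Section~\ref{sec:proof} proves
Theorem~\ref{thm:fixed}. The origins of the ideas used are indicated at the end
of Section~\ref{sec:reduction} and in Section~\ref{sec:outline}.

\section{Reduction to the fixed point theorem}\label{sec:reduction}

Fix $A\subset\N$ of positive upper Banach density. Let $X=\{0,1\}^{\Z}$ with
the shift $(Tx)(k)=x(k+1)$. Let $a\in X$ be the indicator function of $A$, and
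put
\[
E=\{x\in X:x(0)=1\},\qquad
\Omega=\bigcap_{M\in\N}\overline{\{T^na:n\ge M\}}.
\]
The set $E$ is clopen. The set $\Omega$ consists of the subsequential limits of
$(T^na)_{n\in\N}$; it is compact and $T\Omega=\Omega$. We begin with a form of
Furstenberg's correspondence principle~\cite{Furstenberg}.

\begin{lemma}\label{lem:measure}
There is an ergodic measure $\mu$ on $X$ with $\mu(\Omega)=1$ and $\mu(E)>0$.
\end{lemma}

\begin{proof}
Take a \Folner{} sequence $(\Phi_N)$ along which $A$ has positive density, and
let $\nu$ be a weak* limit point of the measures
$|\Phi_N|^{-1}\sum_{n\in\Phi_N}\delta_{T^na}$. Then $\nu$ is invariant and
$\nu(E)>0$. Since $|\Phi_N|\to\infty$, each of the closed sets in the
definition of $\Omega$ has $\nu$-measure $1$, so $\nu(\Omega)=1$. The function
$\mu\mapsto\mu(E)$ is continuous and affine on the set of invariant probability
measures on $\Omega$, and is positive at $\nu$. By the Krein--Milman theorem it
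is positive at some extreme point.
\end{proof}

Fix such a measure $\mu$. Let $G$ be the set of pairs $(x,y)\in X\times X$ for
which there are natural numbers $n_1<n_2<\cdots$ with
\begin{equation}\label{eq:G}
x(n_i)=1\ \text{ for all } i
\qquad\text{and}\qquad
T^{n_i}a\to y .
\end{equation}

\begin{lemma}\label{lem:G}
The set $G$ satisfies the hypotheses of Theorem~\ref{thm:fixed}, and
$(\mu\times\mu)(G)\ge\mu(E)$.
\end{lemma}

\begin{proof}
The set $G$ is Borel because
\[
G=\bigcap_{M\in\N}\ \bigcup_{n\ge M}
\big\{(x,y): x(n)=1 \text{ and } y(k)=a(n+k) \text{ for all } |k|\le M\big\}.
\]
The section $G_x$ is the set of subsequential limits of $T^na$ as $n\to\infty$
through $\{n\in\N:x(n)=1\}$, so it is closed (possibly empty). Replacing $n_i$
by $n_i\pm1$ in~\eqref{eq:G} shows that $(Tx,y)\in G$ if and only if
$(x,Ty)\in G$. That is, $G_{Tx}=T^{-1}G_x$.

Now fix $y\in\Omega$ and choose $n_1<n_2<\cdots$ with $T^{n_i}a\to y$. If
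$x(n_i)=1$ for infinitely many $i$, then $(x,y)\in G$. The set of such $x$ is
the decreasing intersection over $M$ of the sets $\bigcup_{i\ge M}T^{-n_i}E$,
each of which has measure at least $\mu(E)$. Hence
$\mu(\{x:(x,y)\in G\})\ge\mu(E)$ for every $y\in\Omega$, and Fubini's theorem
finishes the proof.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{thm:fixed} implies Theorem~\ref{thm:main}]
By Lemma~\ref{lem:G} and Theorem~\ref{thm:fixed}, the points $x$ with
$x\in G_x\cup G_{Tx}$ form a set of positive measure. By ergodicity, the sets
$\bigcup_{k\le-1}T^{-k}E$ and $\bigcup_{k\ge2}T^{-k}E$ have full measure. So we
can choose $x\in X$ and $s\in\{0,1\}$ such that $x\in G_{T^sx}$, and such that
$x(k)=1$ for some $k\le-1$ and also for some $k\ge2$.

By~\eqref{eq:G} there are $n_1<n_2<\cdots$ with $x(n_i+s)=1$ for all $i$ and
$T^{n_i}a\to x$. This convergence implies that, for each $k\in\Z$,
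\begin{equation}\label{eq:eventually}
x(k)=1\quad\Longrightarrow\quad n_j+k\in A\ \text{ for all sufficiently large } j.
\end{equation}
In particular this applies to $k=n_i+s$ for each $i$. Passing to a subsequence,
chosen one term at a time, we may therefore assume that $n_i+n_j+s\in A$
whenever $i<j$. It follows that for every $m\in\N$,
\[
B=\{n_j-m : n_j>m\}\quad\text{and}\quad t=2m+s
\qquad\text{satisfy}\qquad B\oplus B\subset A-t .
\]

For part~\ref{main:i}, choose $m\in\N$ with $x(-m)=1$.
By~\eqref{eq:eventually}, all but finitely many elements of $B$ lie in $A$. For
part~\ref{main:ii}, choose $m\in\N$ with $x(m+s)=1$. Since
$(n_j-m)+t=n_j+m+s$, it follows from~\eqref{eq:eventually} that all but
finitely many elements of $B$ lie in $A-t$. In each case we delete the
exceptional elements from $B$.
\end{proof}

The encoding of $B\oplus B$ used here is due to Kra, Moreira, Richter and
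Robertson. In their language, $x\in G_{T^sx}$ says that some \Erdos{}
progression $(a,x,x')$ has $T^sx'\in E$, and the thinning of $(n_i)$ above is
the symbolic case of~\cite[Theorem~2.2]{KMRR}. The estimate in
Lemma~\ref{lem:G} is an instance of Fatou's lemma, used in the spirit of
Bergelson's intersectivity lemma~\cite{Bergelson}, which entered this subject
in~\cite{DGJLLM,MRR}.

\section{Proof of the fixed point theorem (Theorem~\ref{thm:fixed})}
\label{sec:proof}

\subsection{Outline of the argument}\label{sec:outline}

Put $H_x=G_x\cup G_{Tx}$. We must find points of $H$ on the diagonal, which is
typically a null set. As a substitute for the diagonal we use squares
$Q\times Q$, where $Q$ has positive measure and the sections $H_x$ for $x\in Q$
are nearly equal in measure. All translates $T^nQ$ then have the same property.
We estimate the measure of $H$ inside $T^nQ\times T^nQ$ in two ways.
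\begin{enumerate}[nosep]
\item
If fixed points are rare, then $H$ is almost absent from most of these squares.
This is because its sections are closed.
\item
The transformation $T^n\times T^{-n}$ preserves $G$ and carries
$T^nQ\times T^nQ$ to $T^{2n}Q\times Q$. So by~\eqref{eq:ergodic}, the set $H$
occupies a definite proportion of these squares on average. The second set in
$G_x\cup G_{Tx}$ supplies the odd exponents.
\end{enumerate}

The distance $\mu(H_x\triangle H_y)$ between $x$ and $y$ is the neighborhood
distance from the theory of graph limits~\cite{LS}. That an invariant kernel
yields an invariant distance is the classical mechanism behind the Kronecker
factor, which goes back to~\cite{KvN}; we use the distance without constructing
the factor. Lemma~\ref{lem:local} takes the place of the argument with Lusin's
theorem and density points in~\cite[Section~3.4]{KMRR}, and the use of both
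parities has a counterpart in~\cite[Section~3.3]{KMRR}.

\subsection{Coherent sets}

This subsection involves no dynamics. Let $\mu$ be a Borel probability measure
on a compact metric space $X$, and let $U_1,U_2,\dots$ be a base of open sets.
Let $H\subset X\times X$ be a Borel set with closed sections, and let
\[
D=\{x\in X:x\in H_x\}.
\]
The set $D$ is Borel, being the preimage of $H$ under $x\mapsto(x,x)$. For each
Borel set $U$, the functions $x\mapsto\mu(H_x\cap U)$ and
$x\mapsto\mu(H_x\triangle U)$ are Borel by Fubini's theorem.

\begin{definition}
A Borel set $Q\subset X$ is \emph{$\eps$-coherent} if
$\mu(H_x\triangle H_y)<\eps$ for all $x,y\in Q$.
\end{definition}

\begin{lemma}\label{lem:exist}
For every $\eps>0$ there is an $\eps$-coherent set of positive measure.
\end{lemma}

\begin{proof}
By regularity of $\mu$ and compactness of $H_x$, for each $x$ there is a finite
union $W$ of sets $U_j$ with $\mu(H_x\triangle W)<\eps/2$. Thus $X$ is covered
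by the countably many sets $\{x:\mu(H_x\triangle W)<\eps/2\}$. Each of them is
$\eps$-coherent, and one of them has positive measure.
\end{proof}

\begin{lemma}\label{lem:local}
For every $\eta>0$ there are $\eps>0$ and a Borel set $Y$ with
$\mu(X\setminus Y)<\mu(D)+2\eta$ such that every $\eps$-coherent set
$Q\subset Y$ satisfies
\[
(\mu\times\mu)\big(H\cap(Q\times Q)\big)=0.
\]
\end{lemma}

\begin{proof}
Let $h_j(x)=\mu(H_x\cap U_j)$ and $Y_j=\{y\in U_j:h_j(y)=0\}$. If $y\notin D$,
then some $U_j$ contains $y$ and misses the closed set $H_y$, so $y\in Y_j$.
Hence we can fix $r$ with
\[
\mu\big(X\setminus(Y_1\cup\dots\cup Y_r)\big)<\mu(D)+\eta .
\]
The sets
\[
Z_\eps=\bigcup_{j\le r}\{x\in X:0<h_j(x)<\eps\}
\]
decrease to the empty set as $\eps\to0$. Fix $\eps>0$ with $\mu(Z_\eps)<\eta$,
and put $Y=(Y_1\cup\dots\cup Y_r)\setminus Z_\eps$. Then
$\mu(X\setminus Y)<\mu(D)+2\eta$.

Let $Q\subset Y$ be $\eps$-coherent and let $x\in Q$. For each $y\in Q$ choose
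$j\le r$ with $y\in Y_j$. Then
\[
h_j(x)\le h_j(y)+\mu(H_x\triangle H_y)<\eps ,
\]
and since $x\notin Z_\eps$ this forces $h_j(x)=0$. As $y\in U_j$, we have shown
that $Q$ is covered by finitely many sets $U_j$ with $\mu(H_x\cap U_j)=0$. So
$\mu(H_x\cap Q)=0$ for every $x\in Q$, and we integrate over $x$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Write $\delta=(\mu\times\mu)(G)$. The function $x\mapsto\mu(G_x)$ is
$T$-invariant, so by ergodicity it equals $\delta$ almost everywhere. The Borel
set
\[
H=\{(x,y):(x,y)\in G\text{ or }(Tx,y)\in G\}
\]
has closed sections $H_x=G_x\cup G_{Tx}$, which satisfy $H_{Tx}=T^{-1}H_x$.
With $D=\{x:x\in H_x\}$, we have to show that $\mu(D)\ge\delta/2$.

Fix $\eta>0$. Take $\eps$ and $Y$ from Lemma~\ref{lem:local}, and then an
$\eps$-coherent set $Q$ with $\mu(Q)>0$ from Lemma~\ref{lem:exist}. For
$n\ge0$ put
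\[
c_n=(\mu\times\mu)\big(H\cap(T^nQ\times T^nQ)\big).
\]

Since $H_{T^nx}\triangle H_{T^ny}=T^{-n}(H_x\triangle H_y)$, the set $T^nQ$ is
$\eps$-coherent, and so is its subset $T^nQ\cap Y$. By Lemma~\ref{lem:local},
almost every pair in $H\cap(T^nQ\times T^nQ)$ has a coordinate outside $Y$.
Therefore
\begin{equation}\label{eq:upper}
c_n\le 2\mu(Q)\,\mu(T^nQ\setminus Y).
\end{equation}
On the other hand, for $s\in\{0,1\}$ we have
$H_{T^nx}\supset G_{T^{n+s}x}=T^{-n-s}G_x$, and so
\begin{equation}\label{eq:lower}
c_n=\int_Q\mu(H_{T^nx}\cap T^nQ)\dd\mu(x)
\ge\int_Q\mu(G_x\cap T^{2n+s}Q)\dd\mu(x).
\end{equation}
Combining \eqref{eq:upper} with \eqref{eq:lower} and averaging over $0\le n<N$
and $s\in\{0,1\}$ gives
\[
\int_Q\frac1{2N}\sum_{k=0}^{2N-1}\mu(G_x\cap T^kQ)\dd\mu(x)
\le 2\mu(Q)\cdot\frac1N\sum_{n=0}^{N-1}\mu(T^nQ\setminus Y).
\]
Let $N\to\infty$. By \eqref{eq:ergodic} and bounded convergence,
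\[
\delta\,\mu(Q)^2\le2\mu(Q)^2\,\mu(X\setminus Y).
\]
Thus $\delta/2\le\mu(X\setminus Y)<\mu(D)+2\eta$. Since $\eta>0$ was arbitrary,
$\mu(D)\ge\delta/2$.
\end{proof}

\end{document}
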